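\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\B}{\mathbb{B}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}

\title[Isoperimetric comparison in all dimensions]{Asymptotically sharp isoperimetric
comparison for manifolds with nonnegative Ricci curvature and uniformly convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact $n$-manifold with nonnegative Ricci curvature whose boundary has
principal curvatures at least $1$. We compare its normalized relative isoperimetric
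profile with that of the Euclidean unit ball for $n\ge4$. The ratio of the two profiles
is always at least $1/3$, and it is at least $1-C/n$ unless the volume fraction is
exponentially close to $0$ or $1$. In the latter range the ratio is at least $1$ once the
mean curvature of the boundary exceeds $n-1$ by an absolute constant. We also prove that
$\operatorname{diam}M\le\sqrt2\,\pi$, and that Escobar's conjectured Steklov inequality,
which is false as stated, holds sharply in every dimension when the boundary is weighted
by the normal derivative of the torsion function.
\end{abstract}
\maketitle

\section{Introduction}

According to the L\'evy--Gromov inequality \cite{Gr}, the unit sphere has the least
normalized isoperimetric profile among closed $n$-manifolds with $\Ric\ge n-1$.
Bayle--Rosales \cite{BR} and Morgan \cite{Mo2} extended this to manifolds with convex
boundary, where the model is the half sphere. We are concerned with the case in which
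all of the positivity sits on the boundary. Throughout, $(M^n,g)$, $n\ge2$, is a compact
connected Riemannian manifold with smooth nonempty boundary, and
\begin{equation}\label{eq:hyp}
 \Ric_M\ge0,\qquad \II_{\partial M}\ge g|_{T\partial M}.
\end{equation}
We write $H_{\partial M}=\operatorname{tr}\II_{\partial M}\ge n-1$. The model is the
Euclidean unit ball $\B^n$.

Several classical comparison theorems have been examined in this class. Yan--Zhu
\cite{YZ} proved M.~Li's conjecture \cite{Li} that completeness and \eqref{eq:hyp} imply
compactness. Fujitani \cite{Fu} gave another proof, which yields the lower bound $n-1$ for
the first nonzero Neumann eigenvalue and the upper bound $\sqrt{2(n+1)(n+2)/(n-1)}$ for
the diameter. X.~Wang \cite{Wa} conjectured that $|\partial M|\le|\mathbb S^{n-1}|$.
Escobar \cite{Es} conjectured that the first nonzero Steklov eigenvalue is at least $1$.
Xia--Xiong \cite{XX} proved this for nonnegative sectional curvature, but under
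\eqref{eq:hyp} it was disproved by Sun--Wang--Wang \cite{SWW} and Girouard--H\'eli\`ere
\cite{GH}. Thus the ball is not automatically extremal.

\begin{defn}
Let $\mu=|\cdot|/|M|$ be the normalized volume. For a set $E$ of finite perimeter put
$P(E)=|\partial^*E\cap\inte M|/|M|$. The \emph{relative isoperimetric profile} of $M$ is
\[
 h_M(t)=\inf\{P(E):\mu(E)=t\},\qquad 0\le t\le1 .
\]
\end{defn}

Xia--Zheng \cite{XZ1} asked for the analogue of the L\'evy--Gromov inequality.

\begin{question}
Does \eqref{eq:hyp} imply $h_M\ge h_{\B^n}$?
\end{question}

They answered yes for $n=2$ in \cite{XZ1} and for $n=3$ in \cite{XZ2}. Their second
variation estimate relies on the interface having dimension at most two, and they leave
$n\ge4$ open. Our main result treats all of the remaining dimensions, with a loss that
vanishes as $n\to\infty$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds whenever $n\ge4$ and
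$M^n$ satisfies \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] $h_M(t)\ge\frac13\,h_{\B^n}(t)$ for all $t\in[0,1]$.
\item[(ii)] For $e^{-cn}\le t\le1-e^{-cn}$,
\[
 h_M(t)\ge\Bigl(1-\frac Cn\Bigr)h_{\B^n}(t).
\]
\item[(iii)] If moreover $H_{\partial M}\ge n-1+C$, then $h_M(t)\ge h_{\B^n}(t)$ for
$e^{-cn}\le t\le1-e^{-cn}$.
\end{enumerate}
\end{thm}

In particular, for each $t\in(0,1)$ the infimum of $h_M(t)/h_{\B^n}(t)$ over the class
\eqref{eq:hyp} tends to $1$ as $n\to\infty$. The theorem falls short of a complete answer
to the Question: parts (ii) and (iii) have content only for large $n$, and we do not
obtain the constant $1$ under \eqref{eq:hyp} alone in any dimension $n\ge4$.

Theorem~\ref{thm:main} is deduced from a weighted comparison with the unit sphere of
dimension $n+1$. Let $\psi$ be the torsion function of $M$ and $\rho$ its inward normal
derivative:
\begin{equation}\label{eq:torsion}
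 \Delta\psi=-n\ \text{ in }M,\qquad \psi=0\ \text{ on }\partial M,\qquad
 \rho=-\partial_\nu\psi .
\end{equation}
On $\B^n$ we have $\psi=(1-|x|^2)/2$ and $\rho=1$. In general $0\le\psi\le\frac12$ and
$0<\rho\le1$, see Proposition~\ref{prop:torsion}. For $\lambda\ge0$ set
\[
 a_\lambda=\sqrt{1+2\lambda\psi},\qquad
 P_\lambda(E)=\frac1{|M|}\int_{\partial^*E\cap\inte M}a_\lambda .
\]

\begin{thm}\label{thm:weighted}
Let $M^n$ satisfy \eqref{eq:hyp}, and let $\lambda>0$ satisfy $\lambda\rho\le1$ on
$\partial M$; the value $\lambda=1$ is always allowed. Then every set $E$ of finite
perimeter satisfies
\[
 P_\lambda(E)\ge\sqrt\lambda\;h_{\mathbb S^{n+1}}(\mu(E)).
\]
In particular $h_M\ge h_{\mathbb S^{n+1}}/\sqrt2$. Moreover,
$\operatorname{diam}M\le\sqrt2\,\pi$.
\end{thm}

The last assertion is a dimension-free Bonnet--Myers theorem, and it improves the
diameter bound of \cite{Fu} for every $n$. The torsion function also gives an exact
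comparison with the ball in all dimensions. It shows how Escobar's conjecture can be
corrected.

\begin{thm}\label{thm:steklov}
Let $M^n$ satisfy \eqref{eq:hyp}. Then
\[
 \int_M|\nabla u|^2\ge\int_{\partial M}\rho\,u^2
 \qquad\text{for all $u\in H^1(M)$ with }\int_{\partial M}\rho\,u=0 .
\]
Equality holds for some $u\not\equiv0$ if and only if $M$ is isometric to $\B^n$.
\end{thm}

\medskip
\noindent\textbf{Proof strategy.}
The boundary curvature has to be moved into the interior. This is usually done with the
Hessian of the distance to $\partial M$, which a Ricci bound does not control. We use the
metric $a_\lambda^2g$ instead. It is the Jacobi--Maupertuis metric of a particle in the
potential $-\lambda\psi$, which on the ball is a harmonic oscillator. The boundary is
still convex in this metric. If its geodesics are parametrized by the time of the
particle, then Bochner's formula for $g$ sees only $\Delta\psi$, and it gives exactly the
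Riccati inequality of $\mathbb S^{n+1}$. Gromov's argument \cite{Gr}, in the form given by
Morgan \cite{Mo2} for convex boundaries, then proves Theorem~\ref{thm:weighted}.
Conformal changes that turn a Laplacian into Ricci curvature go back to Shen--Ye
\cite{SY}. The use of different weights for area and volume follows Antonelli--Xu
\cite{AX}; see also \cite{ALS} for manifolds with boundary.

It remains to remove the weight. It equals $1$ on $\partial M$, but an isoperimetric
interface may lie in the interior \cite[Appendix~A]{XZ2}. We therefore apply the
weighted inequality to all the parallel sets of the interface and average over distances
of order $1/n$. The divergence theorem shows that $\psi$ has mean at most $2/n$ for the
resulting measure, wherever the interface lies. The Heintze--Karcher estimate \cite{HK}
carries the information back to the interface, as in Milman's passage from concentration
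to isoperimetry \cite{Mi}.

Section~2 contains the facts we need on the torsion function and on minimizing regions.
Section~3 compares the profiles of $\B^n$ and $\mathbb S^{n+1}$. Theorem~\ref{thm:weighted}
is proved in Section~4, Theorem~\ref{thm:main} in Section~5, and
Theorem~\ref{thm:steklov} in Section~6.

\section{Preliminaries}

Let $\nu$ be the outward unit normal of $\partial M$, so that
$\II(X,Y)=\langle\nabla_X\nu,Y\rangle$. Put
\[
 W=\nabla^2\psi+g,\qquad e=1-2\psi-|\nabla\psi|^2 .
\]
The tensor $W$ is trace free. The following estimate is an instance of Payne's
$P$-function argument \cite{Pa}.

\begin{prop}\label{prop:torsion}
We have $0<\rho\le(n-1)/\min H_{\partial M}\le1$ and $e\ge0$. In particular
$0\le\psi\le\frac12$ and $|\nabla\psi|\le1$.
\end{prop}

\begin{proof}
The maximum principle and Hopf's lemma give $\psi\ge0$ and $\rho>0$. By Bochner's
formula,
\begin{equation}\label{eq:e}
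 \Delta e=-2|W|^2-2\Ric(\nabla\psi,\nabla\psi)\le0 .
\end{equation}
Hence $e$ attains its minimum at some $p\in\partial M$, and $\partial_\nu e(p)\le0$. On
$\partial M$ we have $e=1-\rho^2$ and $\nabla^2\psi(\nu,\nu)=H_{\partial M}\rho-n$, so
\[
 \partial_\nu e=2\rho\bigl(H_{\partial M}\rho-(n-1)\bigr).
\]
Therefore $\max\rho=\rho(p)\le(n-1)/H_{\partial M}(p)\le1$, and $e\ge e(p)\ge0$.
\end{proof}

We call $\lambda\ge0$ \emph{admissible} if $\lambda\rho<1$ on $\partial M$. For such
$\lambda$ write $a=a_\lambda$ and $\tilde g=a^2g$. On $\partial M$ we have $a=1$ and
$\partial_\nu a=-\lambda\rho$, so the second fundamental form of $\partial M$ for
$\tilde g$ is $\II-\lambda\rho\,g>0$. Consequently every $\tilde g$-shortest path in $M$
is a geodesic which can meet $\partial M$ only at its endpoints, and does so
transversally.

We use the following standard facts. See \cite{Mo1}, where \S3.10 treats weights, and
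\cite{Gru,DM} for boundary points. For $0<t<1$ there is a set $E$ minimizing $P_\lambda$
subject to $\mu(E)=t$. Its \emph{interface}
$\Sigma=\overline{\partial^*E\cap\inte M}$ has zero volume, and we may take $E$ to be a
union of components of $M\setminus\Sigma$. At each point of $\Sigma$, the set $E$ has a
nontrivial tangent cone. This cone minimizes perimeter in $\mathbb R^n$ at an interior
point, and minimizes relative perimeter in a half-space at a boundary point. If the cone
at an interior point is a half-space, then $\Sigma$ is smooth nearby. Let $\Sigma_r$ be
the set of smooth interior points, $N$ the unit normal pointing out of $E$, and $H$ the
mean curvature. The first variation formula gives a constant $\Lambda$ with
\begin{equation}\label{eq:EL}
 aH+\partial_Na=\Lambda\qquad\text{on }\Sigma_r .
\end{equation}

The next observation is due to Gromov \cite{Gr} and Morgan \cite{Mo2} when $\lambda=0$.

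\begin{prop}\label{prop:foot}
Let $\lambda$ be admissible and $x\in\inte M\setminus\Sigma$. Every point $z\in\Sigma$
that is $\tilde g$-nearest to $x$ lies in $\Sigma_r$.
\end{prop}

\begin{proof}
Exchanging $E$ and its complement if necessary, assume $x\in E$. Let $v$ be the initial
direction of a shortest path from $z$ to $x$, and let $K$ be a tangent cone of $E$ at $z$.
The open $\tilde g$-ball about $x$ with $z$ on its boundary lies in $E$. Hence $K$
contains the part of $U=\{y:\langle y,v\rangle>0\}$ that lies in the tangent cone of $M$.
Recall that a nontrivial minimizing cone in $\mathbb R^n$ which contains a half-space
equals that half-space \cite[Theorem~15.5]{Gi}. If $z\in\inte M$, this gives $K=U$ and
$z\in\Sigma_r$.

Suppose $z\in\partial M$, and write the tangent cone of $M$ as $\{y_n\ge0\}$. By
transversality $v_n>0$. The union of $K$ and its reflection in $\{y_n=0\}$ is a nontrivial
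minimizing cone in $\mathbb R^n$. It contains $U$, because reflecting a point with $y_n<0$
increases $\langle y,v\rangle$. So it equals $U$. But $U$ is not invariant under the
reflection, a contradiction.
\end{proof}

Finally, $h_M(t)=h_M(1-t)$, and $h_M^{n/(n-1)}$ is concave because $\Ric\ge0$ and
$\partial M$ is convex \cite[Section~3]{BR}. Hence
\begin{equation}\label{eq:concave}
 h_M(t)\ge h_M(t_1)\,(t/t_1)^{1-1/n},\qquad 0\le t\le t_1\le1 .
\end{equation}

\section{The isoperimetric profiles of the model spaces}

Write $f=h_{\mathbb S^{n+1}}$, and for $0\le\theta\le\pi$ put
\[
 c_n=\Bigl(\int_0^\pi\sin^ns\dd s\Bigr)^{-1}=\frac{|\B^{n-1}|}{|\B^n|},\qquad
 T(\theta)=c_n\int_0^\theta\sin^ns\dd s .
\]
At $t=T(\theta)$ we have
\begin{equation}\label{eq:f}
 f=c_n\sin^n\theta,\qquad f'=n\cot\theta,\qquad
 f''=-\frac{n}{f\sin^2\theta}=-n\,c_n^{2/n}f^{-1-2/n}.
\end{equation}
In particular $f$ is concave. In the rest of this section $n\ge4$.

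\begin{prop}\label{prop:taylor}
Let $t=T(\theta)\in(0,1)$ and $-t\le u\le1-t$. Then
\[
 f(t+u)\ge f(t)+f'(t)u-\frac{2n\,u^2}{f(t)\sin^2\theta}.
\]
\end{prop}

\begin{proof}
For $0\le s<1$, concavity gives $f(t+su)\ge(1-s)f(t)$. By \eqref{eq:f}, it follows that
$|f''(t+su)|\le(1-s)^{-1-2/n}|f''(t)|$. The remainder in Taylor's formula is therefore at
most
\[
 u^2|f''(t)|\int_0^1(1-s)^{-2/n}\dd s\le2u^2|f''(t)| .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ball}
The profile of the ball has the following upper bounds.
\begin{enumerate}
\item[(a)] $h_{\B^n}(t)\le n\,t^{1-1/n}$ for all $t$.
\item[(b)] $h_{\B^n}(t)\le f(t)/\sin\theta$ for $t=T(\theta)\in(0,1)$.
\item[(c)] Let $t_n=(100/101)^{n/2}$ and $t_n\le t\le\frac12$. Then $t=T(\theta)$ with
$0\le\cot\theta\le\frac1{10}$, and $(1-\frac1n)h_{\B^n}(t)\le f(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), test with a concentric ball. For (b), test with $\{x_1>\cos\theta\}$, which has
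volume fraction $T(\theta)$ and normalized perimeter $c_n\sin^{n-1}\theta$.

For (c), consider the sector $S_\varphi=\{x\in\B^n:x_1>|x|\cos\varphi\}$, where
$\pi/4\le\varphi\le\pi/2$. It is the union of the cap $\{x_1>\cos\varphi\}$ and a solid
cone. Writing $f_0=f(T(\varphi))$, we find
\[
 \mu(S_\varphi)=T(\varphi)+\frac{f_0\cot\varphi}n,\qquad
 P(S_\varphi)=c_n\sin^{n-2}\varphi=\frac{f_0}{\sin^2\varphi}.
\]
The sector lies in the ball of radius $\sin\varphi$ about $(\cos\varphi,0,\dots,0)$. So
$\mu(S_\varphi)\le\sin^n\varphi$, and this bound equals $t_n$ when
$\cot\varphi=\frac1{10}$. By continuity, every $t\in[t_n,\frac12]$ equals
$\mu(S_\varphi)$ for some $\varphi$ with $0\le\cot\varphi\le\frac1{10}$. Since
$T(\varphi)\le t\le\frac12$, we have $\varphi\le\theta\le\pi/2$. Finally,
Proposition~\ref{prop:taylor} at $T(\varphi)$ with $u=f_0\cot\varphi/n$ gives
\[
 f(t)\ge f_0\Bigl(1+\cot^2\varphi-\frac{2\cot^2\varphi}{n\sin^2\varphi}\Bigr)
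 =\Bigl(1-\frac{2\cot^2\varphi}n\Bigr)P(S_\varphi).\qedhere
\]
\end{proof}

\section{Jacobian estimates}

In this section $\lambda$ is admissible. All gradients, Laplacians and volumes refer to
$g$, and the metric $\tilde g$ is used only to measure distances. A smooth
$\tilde g$-distance function $\tau$ satisfies $|\nabla\tau|=a$, and the integral curves
of $\nabla\tau$ are reparametrized $\tilde g$-geodesics.

\begin{prop}\label{prop:riccati}
Let $\tau$ be a smooth function on an open subset of $M$ with $|\nabla\tau|=a$. Along each
curve with $\dot\gamma(s)=\nabla\tau$,
\begin{equation}\label{eq:riccati}
 \frac{\dd}{\dd s}\Delta\tau\le-\lambda n-\frac{(\Delta\tau)^2}{n}.
\end{equation}
\end{prop}

\begin{proof}
Since $|\nabla\tau|^2=1+2\lambda\psi$, Bochner's formula reads
\[
 -\lambda n=\tfrac12\Delta|\nabla\tau|^2
 =|\nabla^2\tau|^2+\langle\nabla\tau,\nabla\Delta\tau\rangle+\Ric(\nabla\tau,\nabla\tau).
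\]
Now use $\Ric\ge0$ and $|\nabla^2\tau|^2\ge(\Delta\tau)^2/n$.
\end{proof}

Let $E$ minimize $P_\lambda$ subject to $\mu(E)=t\in(0,1)$. For $z\in\Sigma_r$, let
$\gamma_z$ be the $\tilde g$-geodesic with $\dot\gamma_z(0)=aN$, parametrized so that
$|\dot\gamma_z|=a$. Let $I_z$ be the largest open interval containing $0$ on which
$\gamma_z$ stays in $\inte M$ and realizes the $\tilde g$-distance to $\Sigma$. By
Proposition~\ref{prop:foot}, the map $(z,s)\mapsto\gamma_z(s)$, $s\in\overline{I_z}$,
covers almost all of $E$ with $s<0$, and almost all of $M\setminus E$ with $s>0$. Denote
its Jacobian by $J(z,s)$.

\begin{prop}\label{prop:jacobian}
Let $\bar y$ solve $\bar y''+\lambda\bar y=0$, $\bar y(0)=1$, $\bar y'(0)=\Lambda/n$. Then
$\bar y>0$ on $I_z$, and
\[
 J(z,s)\le a(z)\,\bar y(s)^n,\qquad s\in I_z .
\]
\end{prop}

\begin{proof}
There are no focal points in $I_z$. So near each compact part of $\gamma_z(I_z)$, the
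normal exponential map of a small piece of $\Sigma_r$ defines a smooth signed
$\tilde g$-distance function $\tau$, and our map is the flow of $\nabla\tau$. Hence
$J(z,0)=a(z)$ and $\partial_s\log J=\Delta\tau$. At $s=0$, by \eqref{eq:EL},
\[
 \Delta\tau=\dv\Bigl(a\frac{\nabla\tau}{|\nabla\tau|}\Bigr)=aH+\partial_Na=\Lambda .
\]
By \eqref{eq:riccati}, the positive function $y=(J/a(z))^{1/n}$ satisfies
$y''+\lambda y\le0$, and it has the same initial data as $\bar y$. Sturm comparison gives
$y\le\bar y$ on $I_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By approximating $\lambda$ from below, we may assume that it is admissible. We may also
assume that $E$ is a minimizer with $\mu(E)=t\in(0,1)$. Choose $\theta\in(0,\pi)$ with
$\Lambda=n\sqrt\lambda\cot\theta$, so that
$\bar y(s)=\sin(\theta+\sqrt\lambda\,s)/\sin\theta$. Write $T=T(\theta)$. Integrating
Proposition~\ref{prop:jacobian} over the two sides of $\Sigma$ gives
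\[
 t\le P_\lambda(E)\,\frac{T}{\sqrt\lambda\,f(T)},\qquad
 1-t\le P_\lambda(E)\,\frac{1-T}{\sqrt\lambda\,f(T)} .
\]
Since $f$ is concave and vanishes at $0$ and $1$, the function $f(s)/s$ decreases and
$f(s)/(1-s)$ increases. Using the first inequality if $T\le t$ and the second if $T\ge t$,
we obtain $P_\lambda(E)\ge\sqrt\lambda f(t)$. As $a_1\le\sqrt2$, it follows that
$h_M\ge f/\sqrt2$.

For the diameter, let $0<\lambda<1$, and join two distinct interior points $p,p'$ by a
$\tilde g$-shortest path. Parametrize it on $[0,L]$ with $g$-speed $a$. It lies in
$\inte M$, and no point of $(0,L)$ is conjugate to $p$. So the exponential map of
$\tilde g$ at $p$ defines a smooth distance function $\tau$ along $(0,L)$. By
\eqref{eq:riccati}, the function
$\operatorname{arccot}\bigl(\Delta\tau/(n\sqrt\lambda)\bigr)$, which takes values in
$(0,\pi)$, has derivative at least $\sqrt\lambda$. Thus $L\le\pi/\sqrt\lambda$, and the
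$g$-length of the path is at most $\sqrt2\,\pi/\sqrt\lambda$. Let $\lambda\to1$.
\end{proof}

We also need the unweighted case $\lambda=0$, which is the Heintze--Karcher estimate.

\begin{prop}\label{prop:parallel}
Let $E$ be an isoperimetric region with $\mu(E)=t\in(0,1)$, $P=P(E)$ and mean curvature
$H$. Let $D$ be the signed $g$-distance to $\Sigma$, negative in $E$, and put
$u(s)=\mu(\{D<s\})-t$. Then $u(s)$ has the sign of $s$, and
\[
 |u(s)|\le P\,\Bigl|\int_0^se^{Hr}\dd r\Bigr|\quad(s\in\mathbb R),\qquad
 -\frac P{1-t}\le H\le\frac Pt .
\]
\end{prop}

\begin{proof}
For $\lambda=0$, the parameter $s$ is the signed distance and $\Lambda=H$.
Proposition~\ref{prop:jacobian} gives $J\le(1+Hs/n)^n\le e^{Hs}$, which proves the first
bound. For the second, let $s\to-\infty$ if $H>0$, and $s\to+\infty$ if $H<0$.
\end{proof}

\section{Proof of the main theorem}

The following estimate allows us to remove the weight.

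\begin{prop}\label{prop:depth}
Let $\phi\ge0$ be a Lipschitz function with $|\nabla\phi|\le\frac n2\phi$ almost
everywhere. Then
\[
 \int_M\phi\,\psi\dd\mu\le\frac2n\int_M\phi\dd\mu .
\]
\end{prop}

\begin{proof}
Since $\psi$ vanishes on $\partial M$ and $|\nabla\psi|\le1$, integration by parts gives
\[
 n\int_M\phi\psi=-\int_M\phi\psi\,\Delta\psi
 =\int_M\phi|\nabla\psi|^2+\int_M\psi\langle\nabla\phi,\nabla\psi\rangle
 \le\int_M\phi+\frac n2\int_M\phi\psi .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
There is an absolute constant $n_0$ with the following property. Suppose that $n\ge n_0$,
$1\le\lambda\le\frac43$ and $\lambda\rho\le1$. Then
\[
 h_M(t)\ge\Bigl(1-\frac{208}n\Bigr)\sqrt\lambda\,f(t),\qquad t_n\le t\le\tfrac12 .
\]
\end{prop}

\begin{proof}
Put $F=\sqrt\lambda f(t)$ and $F'=\sqrt\lambda f'(t)$. Take an isoperimetric region of
volume fraction $t$, and use the notation of Proposition~\ref{prop:parallel}. We may
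assume that $P\le F$.

\emph{Step 1: bounds for the mean curvature.}
By Proposition~\ref{prop:ball}(c), $t=T(\theta)$ with $0\le\cot\theta\le\frac1{10}$. Hence
$0\le F'\le0.12\,n$ and $2\lambda/\sin^2\theta\le3$. Proposition~\ref{prop:taylor} gives
\begin{equation}\label{eq:quad}
 \sqrt\lambda\,f(t+v)\ge F+F'v-\frac{3n}Fv^2,\qquad -t\le v\le1-t .
\end{equation}
Set $\kappa=F/t$ and $\kappa'=F/(1-t)\le\kappa$. Taking $v=-t$ and $v=1-t$ in
\eqref{eq:quad}, we get
\[
 \kappa(\kappa-F')\le3n,\qquad \kappa'(\kappa'+F')\le3n .
\]
The first inequality implies $\kappa\le F'+\sqrt{3n}$, which is at most $n/8$ if $n_0$ is
large. Proposition~\ref{prop:parallel} gives $-\kappa'\le H\le\kappa$, and
$H\mapsto H(H-F')$ is convex. Writing $b=n/2$, we conclude that
\begin{equation}\label{eq:H}
 |H|\le\frac b4,\qquad H(H-F')\le3n .
\end{equation}

\emph{Step 2: averaging over the parallel sets.}
Let $\phi=e^{-b|D|}$ and $\alpha=1+3/n$. Since $a_\lambda\le1+\lambda\psi$,
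Proposition~\ref{prop:depth} and an integration by parts in $s$ give
\[
 \int_M\phi\,a_\lambda\dd\mu\le\alpha\int_M\phi\dd\mu
 =\alpha b\int_{\mathbb R}e^{-b|s|}|u(s)|\dd s .
\]
On the other hand, $|\nabla D|=1$ almost everywhere. By the coarea formula,
Theorem~\ref{thm:weighted} and \eqref{eq:quad},
\[
 \int_M\phi\,a_\lambda\dd\mu=\int_{\mathbb R}e^{-b|s|}P_\lambda(\{D<s\})\dd s
 \ge\int_{\mathbb R}e^{-b|s|}\Bigl(F+F'u-\frac{3n}Fu^2\Bigr)\dd s .
\]
Combining the two displays,
\begin{equation}\label{eq:avg}
 \int_{\mathbb R}e^{-b|s|}\bigl(\alpha b-F'\operatorname{sgn}s\bigr)|u|\dd s
 \ge\frac{2F}b-\frac{3n}F\int_{\mathbb R}e^{-b|s|}u^2\dd s .
\end{equation}

\emph{Step 3: return to the interface.}
We have $\alpha b>F'$. By Proposition~\ref{prop:parallel}, the left side of
\eqref{eq:avg} is at most
\begin{align*}
 \frac Pb\Bigl(\frac{\alpha b-F'}{b-H}+\frac{\alpha b+F'}{b+H}\Bigr)
 &=\frac{2P}b\Bigl(1+\frac{(\alpha-1)b^2+H(H-F')}{b^2-H^2}\Bigr)\\
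 &\le\frac{2P}b\Bigl(1+\frac{16}n\Bigr).
\end{align*}
Here we used \eqref{eq:H}: the numerator is at most $\frac{15}4n$ and the denominator is
at least $\frac{15}{64}n^2$. Similarly $|u(s)|\le P|s|e^{b|s|/4}$, so
\[
 \frac{3n}F\int_{\mathbb R}e^{-b|s|}u^2\dd s\le\frac{3n}F\cdot\frac{32P^2}{b^3}
 \le\frac{2F}b\cdot\frac{192}n .
\]
Thus \eqref{eq:avg} gives $(1+16/n)P\ge(1-192/n)F$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume that $0<t\le\frac12$.

(i) Let $t_*=T(\pi/4)$. If $t\ge t_*$, then Theorem~\ref{thm:weighted} and
Proposition~\ref{prop:ball}(b) give
\[
 h_M(t)\ge f(t)/\sqrt2\ge\tfrac12h_{\B^n}(t).
\]
Now let $t<t_*$. We have $f(t_*)^{1/n}=c_n^{1/n}/\sqrt2$ and
$f(t_*)/t_*\ge f'(t_*)=n$. By \eqref{eq:concave} and Theorem~\ref{thm:weighted},
\[
 h_M(t)\ge\frac{f(t_*)^{1/n}}{\sqrt2}\Bigl(\frac{f(t_*)}{t_*}\Bigr)^{1-1/n}t^{1-1/n}
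 \ge\frac12\Bigl(\frac{c_n}n\Bigr)^{1/n}n\,t^{1-1/n}.
\]
For $n\ge4$ we have $c_n\ge c_4=\frac8{3\pi}>\frac{64}{81}\ge n(\frac23)^n$. Hence
$(c_n/n)^{1/n}\ge\frac23$, and Proposition~\ref{prop:ball}(a) proves (i).

(ii), (iii) Put $C_1=209$, $C=6C_1$ and $n_1=\max\{n_0,3C+1\}$. Choose $c>0$ so small that
$e^{-cn}\ge t_n$ for all $n$, and $e^{-cn_1}>\frac12$. Then there is nothing to prove for
$n\le n_1$. For $n>n_1$ and $e^{-cn}\le t\le\frac12$, Propositions~\ref{prop:key} and
\ref{prop:ball}(c) give
\[
 h_M(t)\ge\Bigl(1-\frac{C_1}n\Bigr)\sqrt\lambda\;h_{\B^n}(t)
\]
whenever $1\le\lambda\le\frac43$ and $\lambda\rho\le1$. The choice $\lambda=1$ proves
(ii). If $H_{\partial M}\ge n-1+C$, then Proposition~\ref{prop:torsion} allows
$\lambda=1+C/(n-1)\le\frac43$. In that case $\sqrt\lambda\ge1+2C_1/n$ and
$(1-C_1/n)(1+2C_1/n)\ge1$, which proves (iii).
\end{proof}

\section{The weighted Steklov inequality}

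Xia--Xiong \cite{XX} combine a weighted Reilly formula with a Pohozaev identity, and use
sectional curvature to control the Hessian of the distance to $\partial M$. In the
identity below, the Hessian of $\psi$ enters only through a square, so Ricci curvature
is enough.

\begin{prop}\label{prop:identity}
Let $u\in C^\infty(M)$ be harmonic, with $\partial_\nu u=\sigma\rho u$ on $\partial M$ for
a constant $\sigma$. Set
\[
 Y=\nabla u+\sigma u\nabla\psi,\qquad B=\nabla^2u+\sigma uW .
\]
Then $Y$ is tangent to $\partial M$, and
\begin{align*}
 (\sigma-1)\int_{\partial M}\rho\bigl(|Y|^2+\sigma^2u^2\bigr)
 ={}&\int_M\bigl(|B|^2+\Ric(Y,Y)+\sigma^2e|\nabla u|^2\bigr)\\
 &+\int_{\partial M}\bigl(\II(Y,Y)-\rho|Y|^2\bigr).
\end{align*}
\end{prop}

\begin{proof}
We identify symmetric tensors with endomorphisms. Since $\Delta u$ and $\Delta\psi$ are
constant, $\dv\nabla^2u=\Ric(\nabla u)$ and $\dv W=\Ric(\nabla\psi)$. Therefore
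\[
 \dv B=\Ric(Y)+\sigma W\nabla u,\qquad
 \nabla_XY=BX-\sigma uX+\sigma\langle\nabla u,X\rangle\nabla\psi .
\]
As $B$ is trace free, it follows that
\begin{equation}\label{eq:divB}
 \dv(BY)=|B|^2+\Ric(Y,Y)+\sigma\langle\nabla u,\,WY+B\nabla\psi\rangle .
\end{equation}
Let $\eta=\langle\nabla u,\nabla\psi\rangle+u-\sigma ue$. Using
$\nabla e=-2W\nabla\psi$, we compute
\[
 \nabla\eta=\nabla^2u\,\nabla\psi+W\nabla u+2\sigma uW\nabla\psi-\sigma e\nabla u
 =B\nabla\psi+WY-\sigma e\nabla u .
\]
So the last term of \eqref{eq:divB} equals
$\sigma\langle\nabla u,\nabla\eta\rangle+\sigma^2e|\nabla u|^2$.

On $\partial M$ we have $\nabla\psi=-\rho\nu$ and $e=1-\rho^2$. Thus $Y$ is the tangential
gradient of $u$, and $\eta=(1-\sigma)u$. Since $u$ is harmonic,
\[
 \sigma\int_M\langle\nabla u,\nabla\eta\rangle
 =\sigma^2(1-\sigma)\int_{\partial M}\rho u^2 .
\]
Moreover $\nabla^2u(Y,\nu)=Y(\sigma\rho u)-\II(Y,Y)$ and $W(Y,\nu)=-Y(\rho)$, so
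\[
 B(Y,\nu)=\sigma\rho|Y|^2-\II(Y,Y).
\]
Integrating \eqref{eq:divB} over $M$ now gives the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steklov}]
The weight $\rho$ is smooth and positive. So the best constant $\sigma>0$ in the
inequality is attained by a smooth nonconstant harmonic function $u$ with
$\partial_\nu u=\sigma\rho u$. By \eqref{eq:hyp} and Proposition~\ref{prop:torsion}, both
integrands on the right side of the identity in Proposition~\ref{prop:identity} are
nonnegative. Hence $\sigma\ge1$.

If $\sigma=1$, then $e|\nabla u|^2\equiv0$. By unique continuation $\nabla u\ne0$ on a
dense set, so $e\equiv0$. Then $\rho=1$, and $\nabla^2\psi=-g$ by \eqref{eq:e}. A compact
manifold carrying a function with $\nabla^2\psi=-g$ and $\psi|_{\partial M}=0$ is a
Euclidean ball \cite{Re}. Its radius is $\rho=1$. Conversely, the coordinate functions on
$\B^n$ give equality.
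\end{proof}

\end{document}
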